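# Elliptic CMV Matrices with Coexisting Dense Point and Singular Continuous Spectra on the Unit Circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the reflection parameters of the elliptic polynomials of Tsujimoto and Zhedanov to an arbitrary phase and to all integer indices. We solve the spectral problem for the resulting CMV matrices for every irrational frequency and every phase. The spectral type, the eigenvectors, the dimensions of the spectral measures and the transport exponent are found explicitly. This yields analytic one-frequency quasi-periodic unitary operators whose point and singular continuous spectra both fill the unit circle for almost every phase. The real case gives bounded analytic quasi-periodic Jacobi matrices with spectrum $[-2,2]$, which for Diophantine frequencies are uniformly localized at all phases.

*Mathematics Subject Classification:* 33E05; 42C05; 47B36; 47A10

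## 1 Introduction

In this paper we construct and solve a family of quasi-periodic spectral problems with elliptic coefficients. Tsujimoto and Zhedanov [21], extending [24], found polynomials orthogonal on the unit circle with elliptic reflection parameters and an explicit dense point measure (see also [25]). Their polynomials correspond to one exceptional phase in our family, at which the two-sided CMV matrix splits into two half-line matrices. We show that at *every* phase the two-sided matrix is unitarily equivalent to a weighted rotation of the boundary of an annulus. Each of the two boundary circles contributes a component whose spectrum is the whole unit circle. This component is pure point if an explicit series converges, and purely singular continuous otherwise (Theorem 1). No irrational frequency and no phase is excluded.

The closest earlier result is the solution of the Maryland model [7, 18], completed for all parameters by Jitomirskaya and Liu [11]. Its potential is unbounded, whereas our coefficients are bounded and analytic. For the almost Mathieu operator with frequency $w$ and typical phase, the spectral type changes when the Lyapunov exponent $L$ crosses
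$$\beta=\limsup_{k\to\infty}\frac1k\log\frac1{\|kw\|},\qquad \|x\|=\operatorname{dist}(x,\mathbb Z)$$
(see [2, 12], and [1] for the line $L=\beta$). Such a transition is expected for a large class of operators (see, e.g., [13]). In the known examples of mixed spectrum, such as [3], different types occupy different sets of energies.

Our matrices have *two* transitions. Between them, for almost every phase, a dense set of eigenvalues is embedded in singular continuous spectrum covering the same circle, although the Lyapunov exponent is a positive constant (Theorem 2). We know of no earlier quasi-periodic operator with $2\times2$ transfer matrices that has this property. We also find the exact packing dimensions of the spectral measures. For comparison, the bounds for the almost Mathieu operator in [15] and [13] are $1-CL/\beta$ from below and $2(1-L/\beta)$ from above.

For real reflection parameters we obtain a self-adjoint Jacobi matrix with an elliptic potential of cosine type. Its spectrum has no gaps, and its eigenvalues are values of the ordinary cosine (Theorem 3). The off-diagonal coefficients of all our matrices are sampled from functions with real zeros, and we make no claim about Schrödinger operators.

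## 2 CMV matrices and their spectral measures

We write $e(x)=e^{2\pi ix}$ and identify the unit circle with $\mathbb R/\mathbb Z$. Scalar products are linear in the first argument. The letters $C$, $c$ denote positive constants. The frequency $w$ is always irrational.

Monic polynomials orthogonal on the unit circle satisfy $P_{n+1}(z)=zP_n(z)-a_nz^n\bar P_n(1/z)$. Given reflection parameters $|a_n|\le1$ for all $n\in\mathbb Z$, let
$$\Theta_n=\begin{pmatrix}a_n&\rho_n\\ \rho_n&-\bar a_n\end{pmatrix},\qquad \rho_n=\sqrt{1-|a_n|^2},$$
act on the basis vectors $\delta_n,\delta_{n+1}$ of $\ell^2(\mathbb Z)$. The two-sided CMV matrix is the unitary operator [4, 19]
$$\mathcal E=\mathcal L\mathcal M,\qquad \mathcal L=\bigoplus_n\Theta_{2n},\qquad \mathcal M=\bigoplus_n\Theta_{2n-1}.\tag{2.1}$$
If $a_{-1}=-1$, the matrix splits, and the spectral measure of $\delta_0$ is the orthogonality measure of the $P_n$.

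For an ergodic sequence $a_n$ with $\mathbb E\log\rho_0>-\infty$, the Lyapunov exponent of the transfer matrices $\rho_n^{-1}\left(\begin{smallmatrix}z&-a_n\\-\bar a_nz&1\end{smallmatrix}\right)$ is given by the Thouless formula [19, Section 10.5]
$$L(z)=-\mathbb E\log\rho_0+\int\log|z-\zeta|\,d\mathcal N(\zeta).\tag{2.2}$$
Here the density of states $\mathcal N$ is the measure on the circle with moments $\mathbb E(\mathcal E^N)_{00}$.

For a finite measure $\sigma$ put $\sigma(\lambda,\varepsilon)=\sigma[\lambda-\varepsilon,\lambda+\varepsilon]$. The local dimensions $\underline d(\lambda)$ and $\overline d(\lambda)$ are the lower and upper limits of $\log\sigma(\lambda,\varepsilon)/\log\varepsilon$ as $\varepsilon\to0$. We say that $\sigma$ has Hausdorff (respectively, packing) dimension $d$ if $\underline d=d$ (respectively, $\overline d=d$) holds $\sigma$-almost everywhere. If $\sigma\ll\sigma'$, the local dimensions of the two measures agree $\sigma$-almost everywhere, by the differentiation theorem for measures.

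We need a unitary version of a bound of Guarneri and Schulz-Baldes [8], and we recall the argument. Let $U$ be unitary and let $F$ be a unit vector with spectral measure $\sigma$. For an orthogonal projection $\Pi$ of finite rank and an integer $T\ge1$, we claim that
$$\sigma\{\lambda:\sigma(\lambda,1/T)\le\varepsilon\}\le C\sqrt{\varepsilon\operatorname{rank}\Pi}+\max_{0\le N<T}\|(1-\Pi)U^NF\|.\tag{2.3}$$
Denote the set on the left by $S$ and put $F'=\mathbf 1_S(U)F$. Then
$$\sigma(S)=\langle U^NF',U^NF\rangle\le\|\Pi U^NF'\|+\|(1-\Pi)U^NF\|.$$
For a unit vector $v$ we have $\langle U^NF',v\rangle=\int_Se(N\lambda)g\,d\sigma$ with $\|g\|_{L^2(\sigma)}\le1$. Summation with the Fejér weights gives
$$\frac1T\sum_{N=0}^{T-1}|\langle U^NF',v\rangle|^2\le C\int_S\!\int_S\frac{|g(\lambda)g(\lambda')|\,d\sigma(\lambda)\,d\sigma(\lambda')}{1+T^2\|\lambda-\lambda'\|^2}\le C\varepsilon .$$
The last step is the Schur test, since every arc of length $1/T$ meets $S$ in a set of measure at most $\varepsilon$. Summing over an orthonormal basis of the range of $\Pi$, we get (2.3).

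**Proposition 1.** *Let $v_n$, $n\in\mathbb Z$, be an orthonormal basis, and let $p>0$, $d\ge0$. If $\sum_n|n|^p|\langle U^NF,v_n\rangle|^2\le C(1+N)^{pd}$ for all $N\ge0$, then $\overline d\le d$ holds $\sigma$-almost everywhere.*

Indeed, fix $\eta>0$, let $\Pi$ project onto the $v_n$ with $|n|\le T^{d+\eta}$, and take $\varepsilon=T^{-d-2\eta}$. The right side of (2.3) is summable over $T=2^i$, so the Borel–Cantelli lemma gives $\overline d\le d+2\eta$.

## 3 Elliptic functions of the second kind as reproducing kernels

Fix $t>0$ and $0<\nu<1$, and put
$$\tau=it,\quad h=e^{-\pi t},\qquad L_0=\pi t\nu,\quad L_1=\pi t(1-\nu),\qquad \nu_0=1-\nu,\quad\nu_1=-\nu .$$
We use the theta functions [22], normalized as
$$\theta_1(u)=ih^{1/4}e(-u/2)\,(h^2;h^2)_\infty(e(u);h^2)_\infty(h^2e(-u);h^2)_\infty,\qquad\theta_2(u)=\theta_1(u+\tfrac12).$$
The function $\theta_1$ is odd and real on the real axis, and it has simple zeros on $\mathbb Z+\tau\mathbb Z$. It satisfies $\theta_1(u+1)=-\theta_1(u)$ and $\theta_1(u+\tau)=-h^{-1}e(-u)\theta_1(u)$.

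Consider the strip $0<\operatorname{Im}u<t/2$, which modulo $1$ is an annulus. Its boundary consists of the lines $\Gamma_j=\mathbb R+j\tau/2$, $j=0,1$. For real $\chi$ let $\mathcal H_\chi$ be the Hilbert space of functions on $\Gamma_0\cup\Gamma_1$ with
$$f(u+1)=e(\chi)f(u),\qquad\|f\|^2=\int_0^1\big(|f(x)|^2+|f(x+\tau/2)|^2\big)dx<\infty .$$
The functions $e((s+\chi)u)$, $s\in\mathbb Z$, are orthogonal, with squared norms $1+h^{2(s+\chi)}$. Their closed span is the Hardy space $H_\chi$ (see, e.g., [17]). By Parseval's identity, $H_\chi$ consists of the functions holomorphic in the strip, with multiplier $e(\chi)$, whose $L^2$ norms on horizontal unit segments are bounded.

Let $\mathcal Cf=(-1)^j\bar f$ on $\Gamma_j$. Comparing one harmonic at a time, we see that
$$\mathcal H_\chi\ominus H_\chi=\mathcal CH_{-\chi}.\tag{3.1}$$

The reproducing kernel of $H_\chi$ at a point $v$ is $K_\chi(u-\bar v)$, where for $0<\operatorname{Im}u<t$
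$$K_\chi(u)=\sum_{s\in\mathbb Z}\frac{e((s+\chi)u)}{1+h^{2(s+\chi)}}=\frac{i\theta_1'(0)}{2\pi}\,e(\chi u)\,\frac{\theta_2(u+\chi\tau)}{\theta_1(u)\,\theta_2(\chi\tau)}.\tag{3.2}$$
This is the classical Fourier expansion used in [21, Section 7]. To check it, note that the right side has multipliers $e(\chi)$, $-1$ and residue $i/2\pi$ at $0$, and integrate around a period rectangle. The kernel is continuous and $1$-periodic in $\chi$.

The Blaschke factor with a zero at $\nu\tau/2$ is
$$b(u)=e(-\nu u)\frac{\theta_1(u-\nu\tau/2)}{\theta_1(u+\nu\tau/2)},\qquad b(u+1)=e(-\nu)b(u).$$
Expanding the logarithms of the infinite products, we find for $2\pi|\operatorname{Im}x|<L_j$
$$b(x+j\tau/2)=(-1)^{1-j}e(\nu_jx)\,e^{\Lambda_j(x)},\qquad\Lambda_j(x)=(-1)^j\sum_{k\ne0}\frac{\sinh kL_{1-j}}{k\sinh\pi tk}\,e(kx).\tag{3.3}$$
For real $x$ the function $\Lambda_j$ is purely imaginary, so $|b|=1$ on both boundary lines. In the closed strip $b$ is holomorphic and has exactly one zero modulo $1$.

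For real $x$ put
$$b_x(u)=b(u-x),\qquad\kappa_{\chi,x}(u)=Z_\chi^{-1/2}K_\chi(u-x+\nu\tau/2),\qquad Z_\chi=K_\chi(\nu\tau)>0 .$$
Thus $\kappa_{\chi,x}$ is the normalized kernel at the point $x+\nu\tau/2$. Multiplication by $b_x$ is unitary from $\mathcal H_{\chi+\nu}$ to $\mathcal H_\chi$. It maps $H_{\chi+\nu}$ onto the functions in $H_\chi$ which vanish at this point. Hence
$$H_\chi=\mathbb C\kappa_{\chi,x}\oplus b_xH_{\chi+\nu}.\tag{3.4}$$

Applying (3.4) at two points $x,y$ in both orders gives two orthonormal bases of the plane $H_\chi\ominus b_xb_yH_{\chi+2\nu}$. They are related by a unitary matrix:
$$\begin{pmatrix}\kappa_{\chi,y}\\ b_y\kappa_{\chi+\nu,x}\end{pmatrix}=G_\chi(x-y)\begin{pmatrix}\kappa_{\chi,x}\\ b_x\kappa_{\chi+\nu,y}\end{pmatrix}.\tag{3.5}$$
By the reproducing property, the first column of $G_\chi(x)$ consists of
$$A_\chi(x)=\frac{K_\chi(x+\nu\tau)}{Z_\chi}=e(\chi x)\frac{\theta_1(\nu\tau)\,\theta_2(x+(\chi+\nu)\tau)}{\theta_1(x+\nu\tau)\,\theta_2((\chi+\nu)\tau)},\qquad R_\chi(x)=\sqrt{\frac{Z_{\chi+\nu}}{Z_\chi}}\;b(x+\nu\tau/2).\tag{3.6}$$
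In the same way, the upper right entry is $\overline{R_\chi(-x)}$. This equals $R_\chi(x)$, because $b(x+\nu\tau/2)=h^{-\nu^2}e(-\nu x)\theta_1(x)/\theta_1(x+\nu\tau)$. Unitarity determines the last entry for $x\notin\mathbb Z$, and continuity determines it for integer $x$:
$$G_\chi=\begin{pmatrix}A_\chi&R_\chi\\R_\chi&-\Omega\bar A_\chi\end{pmatrix},\qquad\Omega(x)=\frac{R_\chi(x)}{\overline{R_\chi(x)}}=e(-2\nu x)\frac{\theta_1(x-\nu\tau)}{\theta_1(x+\nu\tau)}.\tag{3.7}$$
In particular $|A_\chi(x)|\le1$, with equality only for integer $x$.

## 4 CMV matrices from the elliptic kernels

Take a real phase $\xi$ and $0\le\chi<1$. We define the *elliptic reflection parameters*
$$a_n=A_{\chi+n\nu}\big(\xi+(n+1)w\big)\prod_{l=1}^n\Omega(\xi+lw),\qquad n\in\mathbb Z.\tag{4.1}$$
For $n<0$ the product means $\prod_{l=n+1}^0\Omega(\xi+lw)^{-1}$. From now on $\mathcal E$ is the matrix (2.1) with these parameters. All $\rho_n$ are positive unless $\xi\in\mathbb Z+w\mathbb Z$.

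We shall realize $\mathcal E$ in $\mathcal H_\chi$. Bases made of kernels times Blaschke products go back to Takenaka and Malmquist. Sodin and Yuditskii [20], and Peherstorfer and Yuditskii [16], used them to represent Jacobi and CMV matrices as multiplication operators. Here the zeros of the products move along two orbits of a rotation, and the operator contains this rotation.

Put $x_m=\xi+(m+1)w$ and $y_n=-nw$. Define $B_{m,n}$ for all integers $m,n$ by
$$B_{0,0}=1,\qquad B_{m+1,n}=b_{x_m}B_{m,n},\qquad B_{m,n+1}=b_{y_n}B_{m,n}.$$
In $\mathcal H_\chi$ introduce the subspaces and unit vectors
$$H_{m,n}=B_{m,n}H_{\chi+(m+n)\nu},\qquad X_{m,n}=B_{m,n}\kappa_{\chi+(m+n)\nu,\,x_m},\qquad Y_{m,n}=B_{m,n}\kappa_{\chi+(m+n)\nu,\,y_n}.$$
By (3.4), $H_{m,n}=\mathbb CX_{m,n}\oplus H_{m+1,n}=\mathbb CY_{m,n}\oplus H_{m,n+1}$. Therefore the vectors
$$f_{2n}=X_{n,n},\qquad f_{2n+1}=Y_{n+1,n}\tag{4.2}$$
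form an orthonormal basis of $H_{n,n}\ominus H_{n+1,n+1}$.

The system (4.2) is complete. Indeed, a function in $\bigcap_{n>0}H_{n,n}$ has infinitely many zeros on a compact segment inside the strip, so it vanishes. By (3.1), the orthogonal complement of $H_{-n,-n}$ is $\mathcal C\big(B_{-n,-n}^{-1}H_{2n\nu-\chi}\big)$. These complements have zero intersection for the same reason.

Consider the unitary operator
$$(Vf)(u)=\frac{b(u)}{b(u-\xi)}\,f(u+w)\tag{4.3}$$
in $\mathcal H_\chi$. Its weight is $B_{-1,1}$, and the shift of $u$ replaces $x_m$, $y_n$ by $x_{m-1}$, $y_{n+1}$. Hence
$$VX_{m,n}=X_{m-1,n+1},\qquad VY_{m,n}=Y_{m-1,n+1}.\tag{4.4}$$
Moreover, (3.5) gives
$$\begin{pmatrix}Y_{m,n}\\X_{m,n+1}\end{pmatrix}=G^{(m+n)}\begin{pmatrix}X_{m,n}\\Y_{m+1,n}\end{pmatrix},\qquad G^{(l)}=G_{\chi+l\nu}\big(\xi+(l+1)w\big).\tag{4.5}$$
Put $\tilde f_{2n}=Y_{n,n}$ and $\tilde f_{2n+1}=X_{n,n+1}$. Using (4.4), we can write (4.5) at the points $(n,n)$ and $(n-1,n)$ as
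$$\begin{pmatrix}\tilde f_{2n}\\\tilde f_{2n+1}\end{pmatrix}=G^{(2n)}\begin{pmatrix}f_{2n}\\f_{2n+1}\end{pmatrix},\qquad\begin{pmatrix}Vf_{2n-1}\\Vf_{2n}\end{pmatrix}=G^{(2n-1)}\begin{pmatrix}\tilde f_{2n-1}\\\tilde f_{2n}\end{pmatrix}.\tag{4.6}$$
The blocks are symmetric, so the matrix of $V$ in the basis $f_n$ is
$$\mathcal G=\Big(\bigoplus_nG^{(2n)}\Big)\Big(\bigoplus_nG^{(2n-1)}\Big).\tag{4.7}$$

It remains to normalize phases. By (3.7), the off-diagonal entry of $G^{(l)}$ can be written as $\omega_l\rho_l$ with $\omega_l^2=\Omega(\xi+(l+1)w)$. Put $\eta_0=1$ and $\eta_{l+1}=\omega_l\eta_l$, and replace
$$X_{m,n}\to\eta_{m+n}^{-1}X_{m,n},\qquad Y_{m,n}\to\eta_{m+n}Y_{m,n}.\tag{4.8}$$
Relations (4.4) are preserved. Both off-diagonal entries of $G^{(l)}$ become $\rho_l$, and the diagonal entries are multiplied by $\eta_l^2$ and $\eta_{l+1}^{-2}$. Thus $G^{(l)}$ becomes $\Theta_l$ with the parameter (4.1). We keep this normalization of the $f_n$ below, and we have proved

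**Proposition 2.** *For all $\xi$ and $\chi$, the matrix of the weighted rotation (4.3) in the orthonormal basis $f_n$ is $\mathcal E$. It is conjugate to $\mathcal G$ by a diagonal unitary matrix.*

**Remark.** For $\xi=0$ we have $a_{-1}=-1$, and $V$ is a pure shift. The moments of the orthogonality measure are $\langle V^Nf_0,f_0\rangle=A_\chi(Nw)$. By (3.2), this measure has masses proportional to $h^{2\nu s}/(1+h^{2\chi}h^{2s})$ at the points $e((s+\chi)w)$. Up to a rotation and a reflection of the circle, these are the positive measures of [21, Section 9]. The Frobenius determinant used there is then the Gram determinant of the kernels.

## 5 Weighted rotations and small denominators

In this section and the next we study the operator
$$(U_\phi F)(x)=e^{i\phi(x)}F(x+w)$$
in $L^2(\mathbb R/\mathbb Z)$. We assume that $\phi$ is real with mean zero, and that for some $0<r<1$ its Fourier coefficients satisfy
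$$|\hat\phi(mk)|\le Cr^{(m-1)k}|\hat\phi(k)|,\qquad m,k\ge1.\tag{5.1}$$
In particular $|\hat\phi(k)|\le Cr^{|k|}$. We have $U_\phi^NF=e^{i\phi_N}F(\cdot+Nw)$, where
$$\phi_N(x)=\sum_{l=0}^{N-1}\phi(x+lw),\qquad|\hat\phi_N(k)|=|\hat\phi(k)|\,\Big|\frac{\sin\pi Nkw}{\sin\pi kw}\Big|.\tag{5.2}$$
Conjugation by $e(x)$ multiplies $U_\phi$ by $e(w)$, so the spectrum is the whole circle.

Let $q_n$ be the denominators of the convergents of $w$. Recall that $q_{n+2}\ge2q_n$ and $\|q_nw\|<1/q_{n+1}$, and that $\|q_nw\|\le\|kw\|$ for $0<k<q_n$. For $N=q_n$ the ratio of sines in (5.2) is at most $|k|$. For $|k|\ge q_n$ this holds because the ratio is at most $N$, and for $|k|<q_n$ it follows from $|\sin\pi kq_nw|\le|k||\sin\pi q_nw|$. For fixed $k$ the ratio tends to zero. By dominated convergence,
$$\sum_k|\hat\phi_{q_n}(k)|\to0.\tag{5.3}$$
Hence $U_\phi^{q_n}\to1$ strongly. By the Riemann–Lebesgue lemma, there is no absolutely continuous spectrum.

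Suppose that
$$\sum_{k\ge1}\frac{|\hat\phi(k)|^2}{\sin^2\pi kw}<\infty.\tag{5.4}$$
As in the Maryland model [7, 18], the real $L^2$ function
$$g(x)=\sum_{k\ne0}\frac{\hat\phi(k)}{e(kw)-1}\,e(kx)\tag{5.5}$$
solves $g(x+w)-g(x)=\phi(x)$. The functions $e^{-ig(x)}e(sx)$ then form an orthonormal eigenbasis, with eigenvalues $e(sw)$.

We now show, conversely, that the existence of one eigenfunction implies (5.4). For the additive equation with lacunary right side, such a statement is due to Herman [9]. In the multiplicative case we must also exclude solutions that exist only modulo $2\pi$.

Call $k\ge1$ *resonant* if $\|kw\|<1/(2k)$. For such $k$, let $l$ be the integer nearest to $kw$, put $m=\gcd(k,l)$, and write $k=mq$. Then
$$\|kw\|=m\|qw\|,\tag{5.6}$$
and $q$ is resonant. By Legendre's theorem on convergents, $q$ is one of the $q_n$.

Let $\psi$ be the part of the Fourier series of $\phi$ with resonant $|k|$. For $\phi-\psi$ the coefficients in (5.5) decay exponentially. Therefore $U_\phi$ is unitarily equivalent to $U_\psi$, and it suffices to prove (5.4) for $\psi$.

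From (5.1), (5.2), (5.6) and $|\sin mx|\le m|\sin x|$ we obtain, for a resonant $k=mq$,
$$|\hat\psi_N(mq)|\le Cr^{m-1}|\hat\psi_N(q)|,$$
with $C$ independent of $N$. Thus the part of $\psi_N$ belonging to a given $m$ has $L^2$ norm at most $Cr^{m-1}\|\psi_N\|_2$. Its positive frequencies lie in the two sequences $mq_{2n}$ and $mq_{2n+1}$, each with consecutive ratios at least $2$. For such lacunary series the $L^4$ norm is at most an absolute constant times the $L^2$ norm [26, Chapter V, Section 8]. Summing over $m$, we get
$$\|\psi_N\|_4\le C\,\ell(N),\qquad\text{where }\ \ell(N)=\|\psi_N\|_2 .$$
Taylor's formula now gives $\int_0^1e^{i\psi_N}dx=1-\ell(N)^2/2+O(\ell(N)^3)$, uniformly in $N$. So there is $\varepsilon>0$ such that
$$\varepsilon\le\ell(N)\le2\varepsilon\quad\Longrightarrow\quad\Big|\int_0^1e^{i\psi_N}dx\Big|\le1-\varepsilon^2/4 .$$

Assume that $U_\psi F=zF$ with $F\neq 0$. The function $|F|$ is invariant under the rotation, so we may take $|F|=1$. Then $e^{i\psi_N(x)}=z^NF(x)\overline{F(x+Nw)}$, and the modulus of its integral tends to $1$ as $\|Nw\|\to0$. Hence there is $\eta>0$ such that
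$$\|Nw\|<\eta\quad\Longrightarrow\quad\ell(N)\notin[\varepsilon,2\varepsilon].\tag{5.7}$$

By (5.3) we can choose $n$ so that $\ell(q_i)<\varepsilon$ for all $i\ge n$ and $\sum_{i\ge n}1/q_i<\eta$. The greedy algorithm writes any $N\ge0$ as
$$N=N'+\sum_{i\ge n}n_iq_i,\qquad0\le N'<q_n,\qquad0\le n_i\le q_{i+1}/q_i .$$
Build up the last sum by adding one $q_i$ at a time. Every intermediate sum $N''$ satisfies $\|N''w\|\le\sum n_i\|q_iw\|<\eta$. The function $\ell$ is subadditive, so it increases by less than $\varepsilon$ at each step. By (5.7) it therefore stays below $\varepsilon$. This gives $\ell(N)\le\ell(N')+\varepsilon$, so $\ell$ is bounded.

Finally, average $\ell(N)^2=\sum_k|\hat\psi_N(k)|^2$ over $N$. The mean of $\sin^2\pi Nkw$ is $1/2$, so (5.2) and Fatou's lemma yield (5.4). We have obtained

**Proposition 3.** *Under condition (5.1), the spectrum of $U_\phi$ is the unit circle. If (5.4) holds, it is pure point, with the eigenbasis $e^{-ig(x)}e(sx)$, $s\in\mathbb Z$. Otherwise it is purely singular continuous.*

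## 6 Dimensions of the spectral measures

Put
$$D=\max\Big\{0,\ 1-\liminf_{k\to\infty}\frac{\log|\hat\phi(k)|}{\log\|kw\|}\Big\},\tag{6.1}$$
where the quotient is $+\infty$ if $\hat\phi(k)=0$. We shall see that $D$ is the packing dimension of the spectral measures of $U_\phi$. First let $\sigma$ be the spectral measure of the constant function $1$. Its moments are $\sigma_N=\int_0^1e^{i\phi_N}dx$ for $N\ge0$.

For every $d>D$ we have
$$|\hat\phi_N(k)|\le CN^de^{-c|k|}.\tag{6.2}$$
This is obvious for $d\ge1$. For $d<1$ choose $D<d'<d$. Then $|\hat\phi(k)|\le C\|kw\|^{1-d'}$, and (5.2) gives
$$|\hat\phi_N(k)|\le|\hat\phi(k)|\,N^d\|kw\|^{d-1}\le CN^d|\hat\phi(k)|^{(d-d')/(1-d')}.$$
By (6.2), the derivative of $U_\phi^N1=e^{i\phi_N}$ has $L^2$ norm at most $CN^d$. Proposition 1, with the Fourier basis and $p=2$, shows that $\overline d\le D$ almost everywhere. For $D=0$ this determines both dimensions.

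Now let $0<d<D$. There are infinitely many $k$ with $|\hat\phi(k)|\ge\|kw\|^{1-d}$. For these $k$ the number $\|kw\|$ is exponentially small, so the large ones are resonant. Passing from $k=mq$ to $q$ by (5.1) and (5.6), we find infinitely many denominators $q$ with
$$|\hat\phi(q)|\ge c\|qw\|^{1-d}.\tag{6.3}$$
Take a large $q$ of this kind, put $T=\lfloor1/(2\|qw\|)\rfloor$, and let $1\le N\le T$. The harmonics of $\phi_N$ fall into three groups.

(i) The harmonics $\pm q$ give a cosine of amplitude $M=2|\hat\phi_N(q)|$. By (5.2), $N|\hat\phi(q)|\le M\le2N|\hat\phi(q)|$.

(ii) The harmonics $\pm mq$ with $m\ge2$ have coefficients at most $CMr^{(m-1)q}$, by (5.1).

(iii) The harmonics not divisible by $q$ have a sum with $C^2$ norm at most $Cq$. Indeed, for $|k|\le T$ we have $\|kw\|\ge1/q-|k|\,\|qw\|/q\ge1/(2q)$. For $|k|>T$ we have $|\hat\phi_N(k)|\le|k\hat\phi(k)|$.

Consequently, for some real $\alpha$,
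$$\phi_N(y/q)=M\cos(2\pi y+\alpha)+Q(y),\qquad|Q'|+|Q''|\le C(Mr^q+1).\tag{6.4}$$
Suppose that $M$ is large. The second derivative of (6.4) is $O(M)$. Each unit interval of $y$ splits into at most five intervals, on each of which either the first or the second derivative is at least $cM$ in modulus. We integrate by parts in the first case, and use van der Corput's second derivative test [26, Chapter V, Section 4] in the second. This gives $|\sigma_N|\le CM^{-1/2}$, a bound which is trivial for bounded $M$.

The Fejér kernel of order $T$ is at least $cT$ on $[-1/(2T),1/(2T)]$. Using (6.3), we get
$$\int\sigma\Big(\lambda,\frac1{2T}\Big)d\sigma(\lambda)\le\frac CT\sum_{N=0}^{T}|\sigma_N|^2\le\frac CT\Big(1+\frac{\log T}{|\hat\phi(q)|}\Big)\le CT^{-d}\log T .$$
Fatou's lemma along our sequence of $T$ gives $\liminf T^{d'}\sigma(\lambda,1/(2T))=0$ almost everywhere, for every $d'<d$. Thus $\overline d\ge D$ almost everywhere.

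For the same $q$ put $T'=\lfloor r^{-q/2}\rfloor$. By (6.3), $T'\le T$ for large $q$. For $N\le T'$ the amplitude $M$ is bounded, so $|\phi_N'|\le Cq$. Apply (2.3) with $T'$, with $\varepsilon=T'^{-\eta}$ for a fixed $\eta>0$, and with $\Pi$ the projection onto the harmonics $|s|\le q^2$. The right side tends to zero. So for almost every $\lambda$ we have $\sigma(\lambda,1/T')>T'^{-\eta}$ infinitely often, and hence $\underline d=0$.

The spectral measure $\sigma^{(s)}$ of $e(sx)$ is a rotation of $\sigma$. Every spectral measure is absolutely continuous with respect to $\sum_s2^{-|s|}\sigma^{(s)}$. By the comparison of local dimensions in Section 2, we arrive at

**Proposition 4.** *Under condition (5.1), the spectral measure of every nonzero vector for $U_\phi$ has Hausdorff dimension $0$ and packing dimension $D$.*

## 7 Explicit spectral decomposition

The operator (4.3) does not mix the two boundary lines. By Proposition 2, $\mathcal E=\mathcal E_0\oplus\mathcal E_1$, where $\mathcal E_j$ corresponds to the functions supported on $\Gamma_j$. Write such a function as $f(x+j\tau/2)=e(\chi x)F(x)$ with $F$ periodic. Then (3.3) shows that $\mathcal E_j$ acts on $F$ as
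$$e(\chi w+\nu_j\xi)\,U_{\phi^{(j)}},\qquad i\phi^{(j)}(x)=\Lambda_j(x)-\Lambda_j(x-\xi).$$
For $k\ge1$ we have
$$|\hat\phi^{(j)}(k)|=2e^{-kL_j}\,\frac{|\sin\pi k\xi|}k\cdot\frac{1-e^{-2kL_{1-j}}}{1-e^{-2\pi tk}}.$$
The last fraction lies between $1-e^{-2L_{1-j}}$ and $1$. Since $|\sin mx|\le m|\sin x|$, condition (5.1) holds with $r=e^{-L_j}$. Let $g^{(j)}$ be the series (5.5) for $\phi^{(j)}$. Propositions 3 and 4 now give the solution of the spectral problem.

**Theorem 1.** *Let $w$ be irrational, and let $t>0$, $0<\nu<1$, $\xi$, $\chi$ be arbitrary. The CMV matrix with parameters (4.1) is an orthogonal sum $\mathcal E_0\oplus\mathcal E_1$, and the spectrum of each summand is the unit circle. For $j=0,1$ put*
$$\Sigma_j=\sum_{k=1}^\infty\frac{e^{-2kL_j}}{k^2}\,\frac{\sin^2\pi k\xi}{\sin^2\pi kw}.\tag{7.1}$$

(i) *If $\Sigma_j<\infty$, then $\mathcal E_j$ is pure point. Its eigenvalues and orthonormal eigenvectors, indexed by $s\in\mathbb Z$, are*
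$$z^{(j)}_s=e\big((s+\chi)w+\nu_j\xi\big),\qquad\Psi_s^{(j)}(n)=\int_0^1e^{-ig^{(j)}(x)}e((s+\chi)x)\,\overline{f_n(x+j\tau/2)}\,dx .$$

(ii) *If $\Sigma_j=\infty$, then $\mathcal E_j$ is purely singular continuous.*

(iii) *Every nonzero spectral measure of $\mathcal E_j$ has Hausdorff dimension $0$ and packing dimension*
$$D_j=\max\Big\{0,\ 1-\liminf_{k\to\infty}\frac{kL_j-\log\|k\xi\|}{-\log\|kw\|}\Big\}.\tag{7.2}$$

To read off the transition lines, put
$$\beta_\xi=\limsup_{k\to\infty}\frac1k\log^+\frac{\|k\xi\|}{\|kw\|}\le\beta .$$
The series (7.1) converges for $\beta_\xi<L_j$ and diverges for $\beta_\xi>L_j$. On the line $\beta_\xi=L_j$ the series itself decides the spectral type.

Call the phase *regular* if $\log\|k\xi\|=o(k)$. Almost every phase is regular, by the Borel–Cantelli lemma. For regular phases
$$\beta_\xi=\beta,\qquad D_j=\max\{0,\,1-L_j/\beta\}.\tag{7.3}$$

**Remark.** Let $\Gamma(y)=\exp\sum_{k\ne0}y^k/\big(k(1-h^{2k})(1-e(kw))\big)$ be the elliptic gamma function with one base on the unit circle. For $\beta<L_0$, formulas (3.3) and (5.5) give
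$$e^{-ig^{(0)}(x)}=\frac{\Gamma(h^\nu e(x))\,\Gamma(h^{2-\nu}e(x-\xi))}{\Gamma(h^{2-\nu}e(x))\,\Gamma(h^\nu e(x-\xi))}.$$
At a general phase, elliptic hypergeometric integrals thus take the place of the terminating series ${}_3E_2$ of [21].

We turn to the decay of the eigenvectors. Fix $j$ and $0<\mu<L_j$, and consider the strip $2\pi|\operatorname{Im}x|\le\mu$. By (3.3) and (4.2), in this strip
$$f_n(x+j\tau/2)=e(\nu_jnx)\,e^{S_n(x)}\,O(1).$$
The factor $O(1)$ is the kernel times a unimodular constant. It is holomorphic, and it is bounded uniformly in $n,\xi,\chi$ because $K_\chi$ is periodic in $\chi$. Up to sign, $S_n$ is a sum of values of $\Lambda_j$ along two arithmetic progressions with steps $\pm w$ and total length $|n|$. Hence
$$|S_n(x)|\le C\sum_{k\ge1}e^{-k(L_j-\mu)}\min\{|n|,\|kw\|^{-1}\}.$$
This is always $o(|n|)$, and it is bounded if $\mu<L_j-\beta$.

Let $f$ be supported on $\Gamma_j$, with $f(x+j\tau/2)=e((s+\chi)x)F(x)$, where $F$ is periodic and holomorphic in the closed strip. In the integral
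$$\langle f_n,f\rangle=\int_0^1f_n(x+j\tau/2)\,e(-(s+\chi)x)\,\overline{F(\bar x)}\,dx$$
the integrand is periodic and holomorphic. We move the path to $2\pi\operatorname{Im}x=\pm\mu$, according to the sign of $\nu_jn-s$, and obtain
$$|\langle f,f_n\rangle|\le C\sup|F|\,\exp\big(-\mu|\nu_jn-s|+o(|n|)\big).\tag{7.4}$$
The supremum is taken over the strip, and the term $o(|n|)$ is absent if $\mu<L_j-\beta$.

For the eigenvectors we take $F=e^{-ig^{(j)}}$. This function is bounded in the strip if $\mu<L_j-\beta_\xi$. The bound is uniform in $\xi$ if $\mu<L_j-\beta$.

We can also apply (7.4), with $s=0$, to the two components of $V^Nf_0$. Let $d>\max(D_0,D_1)$. For small $\mu$, estimate (6.2) gives $\sup|F|\le C\exp(CN^d)$. Therefore $|(\mathcal E^N)_{n0}|\le C\exp(CN^d-c|n|)$. Splitting the sum at a large multiple of $N^d$, we find
$$\sum_n|n|^p|(\mathcal E^N)_{n0}|^2\le CN^{pd},\qquad N\ge1.$$
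Conversely, suppose that this bound holds for some $d\ge0$. Both components of $f_0$ are nonzero, so Proposition 1 and Theorem 1(iii) give $d\ge\max(D_0,D_1)$. We collect these results.

**Proposition 5.** (i) *If $\beta_\xi<L_j$, then*
$$\limsup_{|n|\to\infty}\frac{\log|\Psi_s^{(j)}(n)|}{|n|}\le-|\nu_j|(L_j-\beta_\xi).$$

(ii) *If $0<\mu<L_j-\beta$, then $|\Psi_s^{(j)}(n)|\le Ce^{-\mu|\nu_jn-s|}$, with $C$ independent of $n$, $s$, $\xi$ and $\chi\in[0,1)$.*

(iii) *For all parameters and every $p>0$, the upper transport exponent is*
$$\limsup_{N\to\infty}\frac{\log\big(1+\sum_n|n|^p|(\mathcal E^N)_{n0}|^2\big)}{p\log N}=\max(D_0,D_1).$$

## 8 Lyapunov exponent and coexistence of the spectra

We now compare the two thresholds $L_0$, $L_1$ with the Lyapunov exponent. Take any ergodic shift-invariant measure on the closure of the set of shifts of the sequence (4.1).

Writing the reproducing kernel of $H_{0,0}\ominus H_{n,n}$ in two ways, we get the Christoffel–Darboux formula
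$$\sum_{l=0}^{2n-1}f_l(u)\overline{f_l(v)}=K_\chi(u-\bar v)-B_{n,n}(u)\overline{B_{n,n}(v)}\,K_{\chi+2n\nu}(u-\bar v).$$
Let $v$ tend to a boundary line, and put $u=v+Nw$ with a fixed $N\ne0$. Then $u-\bar v$ equals $Nw$ or $Nw+\tau$, which is not a pole. So the right side is bounded uniformly in $n,\xi,\chi$.

Multiplying by the unimodular weight of $V^N$ and integrating, we see that $\sum_{l=0}^{2n-1}(\mathcal E^N)_{ll}$ is uniformly bounded. The same holds for any interval of indices, because a shift of the blocks (4.5) by two sites amounts to the change $(\xi,\chi)\to(\xi+2w,\chi+2\nu)$. Hence $\mathbb E(\mathcal E^N)_{00}=0$. The density of states is therefore the Lebesgue measure, and the integral in (2.2) vanishes for $|z|=1$.

By (3.6), the sequence $\rho_n$ is almost periodic, and
$$\log\rho_n=\tfrac12\log Z_{\chi+(n+1)\nu}-\tfrac12\log Z_{\chi+n\nu}+\log|b(\xi+(n+1)w+\nu\tau/2)| .$$
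The first two terms cancel in the mean. By (3.3), $\int_0^1\log|b(x+iy)|\,dx=-2\pi(1-\nu)y$ for $0\le y<\nu t/2$. By continuity of these means, the formula also holds for $y=\nu t/2$. Thus $\mathbb E\log\rho_0=-\pi t\nu(1-\nu)$, and we have

**Proposition 6.** *The density of states is the Lebesgue measure. At every point of the unit circle, the Lyapunov exponent per site equals*
$$L=\pi t\nu(1-\nu),\qquad\text{that is,}\qquad\frac1L=\frac1{L_0}+\frac1{L_1}.$$

For $\beta_\xi=0$, the bound of Proposition 5(i) equals $-L$ for both families of eigenvectors. The thresholds at which these families disappear are nevertheless different when $\nu\ne1/2$.

To obtain an operator with one frequency, take $\chi=0$ and $\nu=1/m$ with $m$ even. The matrix $G_{l/m}(x)$ depends only on $l$ modulo $m$. It is real-analytic in $x$ with period $m$. Hence the entries of the five-diagonal matrix $\mathcal G$ in (4.7) are real-analytic functions of $\xi/m\in\mathbb R/\mathbb Z$, and the shift by $m$ sites replaces $\xi/m$ by $\xi/m+w$.

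The Lyapunov exponent per step of this rotation, that is, per $m$ sites, is $\gamma=mL$. The two thresholds become
$$L_0=\frac\gamma{m-1},\qquad L_1=\gamma .$$
Given $0<\beta<\gamma$, choose an even $m>1+\gamma/\beta$ and put $t=m\gamma/(\pi(m-1))$. Then $L_0<\beta<L_1$. Since $\beta>0$, a regular phase cannot belong to $\mathbb Z+w\mathbb Z$, so no $\rho_n$ vanishes. Theorem 1, formula (7.3) and Propositions 5 and 6 give

**Theorem 2.** *Let $w$ be any frequency with $0<\beta<\infty$, and let $\gamma>\beta$. With the above choice of parameters, $\mathcal G$ is an analytic quasi-periodic unitary operator with the single frequency $w$. Its Lyapunov exponent equals $\gamma$ on the whole unit circle. For every regular phase, and hence for almost every phase, all $\rho_n$ are positive and*
$$\sigma_{\rm pp}(\mathcal G)=\sigma_{\rm sc}(\mathcal G)=\{|z|=1\},\qquad\sigma_{\rm ac}(\mathcal G)=\varnothing,$$
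*where $\sigma_{\rm pp}$ is the closure of the set of eigenvalues. The eigenvalues are $e(sw-\xi/m)$, $s\in\mathbb Z$. They are simple, and their eigenvectors are uniformly exponentially localized. The singular continuous spectral measures have packing dimension $1-\gamma/((m-1)\beta)$.*

Thus, in this family, $\gamma>\beta$ implies the existence of eigenvectors but does not imply their completeness. There is no arc on which the spectral type is pure.

## 9 Real reflection parameters and corresponding Jacobi matrices

Finally, we consider the case $\nu=\chi=1/2$, in which the two thresholds coincide:
$$L_0=L_1=2L=\gamma,\qquad\gamma=\pi t/2 .$$
Let $\mathsf k$ be the elliptic modulus with nome $h$, and let $\mathsf K$ be the corresponding complete elliptic integral. We write $\operatorname{sn}x$, $\operatorname{cn}x$, $\operatorname{dn}x$ for the Jacobi functions of the argument $2\mathsf Kx$.

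Comparing (3.2) with the Fourier series of these functions [22], we find $A_0=\operatorname{dn}$ and $A_{1/2}=\operatorname{cn}$. The quasi-periodicity of $\theta_1$ gives $\Omega=-1$. Hence
$$a_{2n}=\operatorname{cn}(\xi+(2n+1)w),\qquad a_{2n-1}=-\operatorname{dn}(\xi+2nw).$$
For $\xi=0$ these are the parameters of the cn-polynomials of [24].

Now $\mathcal L^2=\mathcal M^2=1$, so $\mathcal E+\mathcal E^*=\mathcal{LM}+\mathcal{ML}$ commutes with $\mathcal M$. The space $\ker(\mathcal M-1)$ has the orthonormal basis
$$\mathbf m_n=\sqrt{\tfrac{1+a_{2n-1}}2}\;\delta_{2n-1}+\sqrt{\tfrac{1-a_{2n-1}}2}\;\delta_{2n}.$$
The matrix elements of $\mathcal E+\mathcal E^*$ in this basis are $2\langle\mathcal L\mathbf m_n,\mathbf m_{n'}\rangle$. They form a Jacobi matrix whose diagonal and off-diagonal entries are given by the Geronimus relations
$$(1-a_{2n-1})a_{2n}-(1+a_{2n-1})a_{2n-2},\qquad\rho_{2n}\sqrt{(1-a_{2n-1})(1+a_{2n+1})}.$$
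After changing the signs of some basis vectors, we obtain the operator
$$(J\psi)_n=c(\xi+2nw)\,\psi_{n+1}+v(\xi+2nw)\,\psi_n+c(\xi+2(n-1)w)\,\psi_{n-1},\tag{9.1}$$
where
$$v(x)=(1+\operatorname{dn}x)\operatorname{cn}(x+w)-(1-\operatorname{dn}x)\operatorname{cn}(x-w),$$
$$c(x)=\mathsf k\,\operatorname{sn}(x+w)\operatorname{sn}(x+2w)\sqrt{\frac{1+\operatorname{dn}x}{1+\operatorname{dn}(x+2w)}}.$$
Both functions are real-analytic with period $2$, so the frequency of $J$ is $w$.

To identify $J$, consider the unitary involution
$$(If)(u)=f(\tau/2+\xi+w-u)$$
of $\mathcal H_{1/2}$. It interchanges $\Gamma_0$ and $\Gamma_1$. The underlying reflection interchanges the points $x_n+\tau/4$ and $y_n+\tau/4$.

As a function of $u-x-\tau/4$, the factor $b_x$ is odd, because $\Omega=-1$. The kernels $\kappa_{0,x}$ and $\kappa_{1/2,x}$ are even, being multiples of $\operatorname{dn}$ and $\operatorname{cn}$. Before the normalization (4.8) we therefore have $IX_{m,n}=(-1)^{m+n}Y_{n,m}$. Since $\eta_l^2=(-1)^l$, after it we have $IX_{m,n}=Y_{n,m}$.

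This means that $If_n=\tilde f_n$, so by (4.6) the matrix of $I$ is $\mathcal L$. Consequently $\mathcal M=\mathcal L\mathcal E$ also interchanges the two boundary lines. The map $f\mapsto(f+\mathcal Mf)/\sqrt2$ is then unitary from the space of $\mathcal E_0$ onto $\ker(\mathcal M-1)$, and it intertwines $\mathcal E_0+\mathcal E_0^*$ with $J$. The components of the image of $f$ are $\pm\sqrt2\langle f,\mathbf m_n\rangle$.

The function $2\cos2\pi\lambda$ is locally bi-Lipschitz away from two points, so it preserves spectral types and dimensions. From Theorem 1 and Proposition 5 we obtain

**Theorem 3.** *For every irrational $w$, every phase $\xi$ and every modulus $0<\mathsf k<1$, the spectrum of the Jacobi matrix (9.1) is $[-2,2]$. If*
$$\sum_{k=1}^\infty\frac{h^k}{k^2}\,\frac{\sin^2\pi k\xi}{\sin^2\pi kw}<\infty,$$
*then $J$ has an orthonormal eigenbasis $\psi^{(s)}$ with the eigenvalues*
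$$2\cos\pi\big(\xi+(2s+1)w\big),\qquad s\in\mathbb Z .$$
*Otherwise $J$ is purely singular continuous. Its spectral measures then have Hausdorff dimension $0$ and packing dimension (7.2) with $L_j=\gamma$.*

*If $\beta<\gamma$, the series converges at all phases. In this case, for every $0<\mu<\gamma-\beta$,*
$$|\psi^{(s)}_n|\le Ce^{-\mu|n-s|},$$
*with $C$ independent of $n$, $s$ and $\xi$.*

For small $\mathsf k$, the operator (9.1) is a cosine potential with weak hopping, yet it behaves quite differently from the almost Mathieu operator. Analytic one-frequency Schrödinger operators with positive Lyapunov exponent have Cantor spectrum for almost every frequency [6]. Those with even potentials have no eigenvalues for a dense set of phases [14].

Uniform localization is known for monotone potentials [10], which are discontinuous on the circle. Gapless spectrum and localization at all phases are known for unitary walks in which the phase is an overall scalar factor [5, 23]. The operator (9.1) has these properties while being self-adjoint, bounded and analytic. It can be regarded as a bounded elliptic counterpart of the Maryland model.
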